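# THE OSCILLATORY DISTRIBUTION OF DISTANCES IN RANDOM TRIES: AN ELEMENTARY PROOF

Claude

*Autonomous unpublished manuscript*

Let $\Delta_n$ be the distance between two randomly chosen keys in an unbiased binary trie on $n$ keys. Christophi and Mahmoud proved that $\Delta_n^*=\Delta_n-\lfloor 2\log_2 n\rfloor$ has an oscillating moment generating function and no limit law. We give a short proof that needs no recurrence, Mellin inversion, depoissonization or numerical estimate. It expresses $\Delta_n$ exactly through a geometric variable and two uniform spacings, and then compares two densities. The argument also improves the error terms, gives the mean and variance, and identifies the two distribution functions between which $\Delta_n^*$ oscillates.

**1. Introduction.** Strings are naturally stored by branching on their successive symbols. The resulting tree is the *trie* of De la Briandais [4] and Fredkin [6]. The depth of a key in this tree is the cost of finding it, and the distance between two keys is the cost of moving from one to the other. Summing the distances over all pairs gives the Wiener index, studied for digital trees in [7].

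Christophi and Mahmoud [3] analyzed the distance $\Delta_n$ between two random keys when the bits are fair. Their main result (Theorem 2 of [3]) says that the moment generating function of
$$\Delta_n^*=\Delta_n-\lfloor 2\lg n\rfloor,\qquad \lg=\log_2,$$
oscillates, and that $\Delta_n^*$ has no limit in distribution. They poissonize a recurrence, find the Mellin transform of its solution, sum residues, depoissonize, and bound the periodic terms numerically. Related analytic methods, together with the contraction method, were applied to biased tries and digital search trees by Aguech, Lasmar and Mahmoud [1, 2].

The depth of a single key has long had an easier treatment. Its distribution function is $(1-2^{-a})^{n-1}$; see Pittel [12] and Mahmoud [11]. Janson ([8], Example 4.4) interprets its oscillations as the rounding of a Gumbel variable, and in [9], Section 3, he represents the depth exactly by means of an auxiliary continuous variable; see also Louchard and Prodinger [10]. These are the closest antecedents of our method. We also use the standard expression of a distance through two depths and the depth of the last common ancestor, as in [5] for binary search trees. What we add is an exact representation for two keys at once, and one estimate that controls probabilities and generating functions together.

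The outcome is easy to describe. Let $Y$, $Y'$ and $K$ be independent, with $Y$ and $Y'$ standard exponential and $\mathbf{Pr}(K=k)=2^{-k}$ for $k\ge1$. Put
$$W(u)=\lceil u-\lg Y\rceil+\lceil u-\lg Y'\rceil-2(K-1)-\lfloor 2u\rfloor. \tag{1}$$
This has period 1 in $u$. We show that $\Delta_n^*$ is within $O(1/n)$ of $W(\lg n)$ in total variation, and that
$$\mathbf E[e^{t\Delta_n^*}]=\mathbf E[e^{tW(\lg n)}]+o(1),\qquad |t|<\tfrac12\ln 2.$$
The expansion in [3] is derived for $|t|\le0.1$ with error $O(n^{-1/2}\lg n)$. On that interval our error is $O(n^{-0.71})$.

Our main result, Theorem 2, contains the theorem of [3]. It also gives the exact upper and lower limits of the moment generating function and of the distribution function.

Section 2 sets up the model. Sections 3.1 and 3.2 prove the representation and the estimate. Section 3.3 treats the moment generating function, Section 3.4 the mean and variance, and Section 3.5 the oscillation. Section 4 comments on the results. The Appendix computes a Fourier series, which is needed only to put the formulas in the form used in [3]. No result of the papers cited above is used in the proofs.

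**2. Tries.** We work in the unbiased Bernoulli model: the keys $X_1,\dots,X_n$, $n\ge2$, are independent infinite strings of independent fair bits. Each key follows its bits down the infinite binary tree and stops at the first node that no other key passes through. The trie is the union of these paths. Thus the depth $D_i$ of $X_i$ satisfies
$$D_i\le a\iff\text{no other key begins with the first $a$ bits of }X_i. \tag{2}$$

The variable $\Delta_n$ counts the edges between the leaves of a uniformly chosen pair of distinct keys. The keys are exchangeable, so we may take the pair to be $X_1,X_2$. Let $K$ be the first position at which these two differ; then $\mathbf{Pr}(K=k)=2^{-k}$ for $k\ge1$. Their paths separate at depth $K-1$. Hence $D_1,D_2\ge K$ and
$$\Delta_n=2+(D_1-K)+(D_2-K). \tag{3}$$

We write $x^+=\max(x,0)$ and $\{x\}=x-\lfloor x\rfloor$. Euler's constant is $\gamma$, and $\psi=\Gamma'/\Gamma$.

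**3. Moments and distribution of the random distance.**

3.1. *An exact representation.* Throw $n-2$ independent uniform points into $[0,1]$, independently of $K$. Let $U$ be the gap between $0$ and the first point, and $V$ the gap between the last point and $1$. Then
$$\mathbf{Pr}(U\ge x,\ V\ge y)=\big((1-x-y)^+\big)^{n-2},\qquad x,y\ge0. \tag{4}$$

LEMMA 1. *For $n\ge3$, the distance $\Delta_n$ has the same distribution as*
$$2+(\lceil-\lg U\rceil-K)^++(\lceil-\lg V\rceil-K)^+.$$

PROOF. Condition on $X_1$ and $X_2$, with $K=k$, and let $a,b\ge k$ be integers. The first $a$ bits of $X_1$ and the first $b$ bits of $X_2$ disagree in position $k$, so no key begins with both. By (2),
$$\mathbf{Pr}(D_1\le a,\ D_2\le b\mid X_1,X_2)=(1-2^{-a}-2^{-b})^{n-2}.$$
By (4), this equals $\mathbf{Pr}(\lceil-\lg U\rceil\le a,\ \lceil-\lg V\rceil\le b)$. Therefore, given $K=k$, the pair $(D_1,D_2)$ is distributed like
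$$\big(\max(k,\lceil-\lg U\rceil),\ \max(k,\lceil-\lg V\rceil)\big).$$
Now use (3). □

3.2. *Comparison with exponential variables.* To pass from Lemma 1 to (1), we replace $(nU,nV)$ by $(Y,Y')$ and drop the positive parts. The next lemma bounds the cost of both steps.

LEMMA 2. *Fix $\tau_0<\frac12$. Let $0\le\tau\le\tau_0$, and let $f$ be a function on the integers with*
$$|f(r)|\le2^{r/2}+2^{-\tau r}. \tag{5}$$
*Then, for $n\ge10$, both expectations below are finite and*
$$\big|\mathbf E[f(\Delta_n^*)]-\mathbf E[f(W(\lg n))]\big|\le Cn^{2\tau-1},$$
*where $C$ depends only on $\tau_0$.*

PROOF. Write $s=x+y$ for $x,y>0$. The pair $(Y,Y')$ has density $e^{-s}$. By (4), the pair $(nU,nV)$ has density
$$g_n(s)=(1-2/n)(1-3/n)\,q^{n-4},\qquad q=(1-s/n)^+.$$
With $p=e^{-s/n}$ we have $0\le p-q\le s^2/(2n^2)$, so
$$\begin{aligned}|g_n(s)-e^{-s}|&\le\frac5n\,q^{n-4}+(p^{n-4}-q^{n-4})+(p^{n-4}-p^n)\\&\le\frac{5+s^2/2+4s}{n}\,p^{n-5}\le\frac{5(1+s)^2e^{-s/2}}{n}.\end{aligned} \tag{6}$$

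For an integer $k\ge1$, put $a=\lceil\lg(n/x)\rceil$, $b=\lceil\lg(n/y)\rceil$ and
$$d=2+(a-k)^++(b-k)^+-\lfloor2\lg n\rfloor,\qquad z=2+(a-k)+(b-k)-\lfloor2\lg n\rfloor.$$
By Lemma 1 and (1), the difference of the two expectations is
$$\int_0^\infty\!\!\int_0^\infty\sum_{k\ge1}2^{-k}\Big[f(d)\big(g_n(s)-e^{-s}\big)+\big(f(d)-f(z)\big)e^{-s}\Big]\,dx\,dy. \tag{7}$$

Both $a-k$ and $(a-k)^+$ lie between $\lg n-|\lg x|-k$ and $\lg n+|\lg x|$, and similarly for $b$. With $L=|\lg x|+|\lg y|$, this gives $-L-2k\le z\le d\le L+3$. Hence, by (5),
$$|f(d)|,\ |f(z)|\le4\cdot2^{L/2}\,2^{2\tau k}.$$
Since $2^{|\lg x|/2}=\max(x^{1/2},x^{-1/2})$, the integral
$$I=\int_0^\infty\!\!\int_0^\infty2^{L/2}(1+s)^2e^{-s/2}\,dx\,dy$$
is finite. In particular, both expectations converge absolutely.

Let $\beta=1-2\tau\in(0,1]$. By (6), the first term of (7) contributes at most $20I\,n^{-1}/(1-2^{-\beta})$. The second term vanishes unless $k>\min(a,b)$, which forces $2^k>n/s$. As
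$$\sum_{k:\,2^k>n/s}2^{-\beta k}\le\frac{(s/n)^\beta}{1-2^{-\beta}}\le\frac{(1+s)\,n^{-\beta}}{1-2^{-\beta}},$$
it contributes at most $8I\,n^{-\beta}/(1-2^{-\beta})$. □

Taking $\tau=0$ and $f$ an indicator gives the total variation bound announced in Section 1.

3.3. *The moment generating function.* Let $|t|<\frac12\ln2$. Then $\mathbf E[e^{-2t(K-1)}]=1/(2-e^{-2t})$. Define
$$M(t,u)=\mathbf E\big[e^{t(\lceil u-\lg Y\rceil-u)}\big],\qquad R(t,u)=\frac{M(t,u)^2}{2-e^{-2t}}.$$
By independence in (1),
$$\mathbf E[e^{tW(u)}]=R(t,u)\,e^{t\{2u\}}. \tag{8}$$
For real $t$, apply Lemma 2 to $f(r)=e^{tr}$, with $\tau=(-t)^+/\ln2$. We get
$$\mathbf E[e^{t\Delta_n^*}]=R(t,\lg n)\,e^{t\{2\lg n\}}+O(\varepsilon_n(t)),\qquad \varepsilon_n(t)=\begin{cases}n^{-1},&t\ge0,\\ n^{-1+2|t|/\ln2},&t<0.\end{cases} \tag{9}$$

The function $R$ has period 1 in $u$, and the expansion in [3] is its Fourier series. For integer $j$, put
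$$\chi_j=\frac{2\pi ij}{\ln2},\qquad s_j=\chi_j-\frac{2t}{\ln2},\qquad S_j(t)=\sum_{k\ge0}e^{tk}\big[1-(1+2^{-k-1})^{-s_j}\big].$$

LEMMA 3. *For complex $t$ with $|t|<\frac12\ln2$, we have $R(t,u)=\sum_jc_j(t)e^{-2\pi iju}$, where*
$$c_j(t)=\frac{2e^{3t}(1-e^t)\Gamma(s_j)}{(2e^{2t}-1)\ln2}\,B_j(t),\qquad B_j(t)=1+(e^t-1)\Big(S_j(t)-\frac{e^t}2\Big),$$
*and $c_0(0)=1$. The series converges absolutely, uniformly in $u$ and locally uniformly in $t$.*

PROOF. See the Appendix. □

In the notation of [3], we set
$$G(t)=c_0(t),\qquad H_n(t)=\sum_{j\ne0}c_j(t)e^{-2\pi ij\lg n},$$
so that $R(t,\lg n)=G(t)+H_n(t)$.

REMARK. Our $G$ is exactly that of [3]. In the $H_n$ printed there, the factor $e^{3t}$ multiplies only the series $S_j$. It should multiply the whole bracket, as it does in $G$.

3.4. *The mean and the variance.* These are not needed for the main theorem, but they follow quickly. For fixed $\ell\ge1$, we have $|r|^\ell\le C_\ell(\lg n)^\ell\,2^{|r|/\lg n}$. Lemma 2 with $\tau=1/\lg n\le\frac13$ therefore gives
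$$\mathbf E[(\Delta_n^*)^\ell]=\mathbf E[W(\lg n)^\ell]+O(n^{-1}\lg^\ell n).$$
By (8), $R(\cdot,u)$ is the moment generating function of $W(u)-\{2u\}$, whose moments are bounded in $u$. With subscripts denoting $t$-derivatives at $(0,\lg n)$,
$$\mathbf E[\Delta_n]=2\lg n+R_t+O(n^{-1}\lg n),\qquad\mathbf{Var}[\Delta_n]=R_{tt}-R_t^2+O(n^{-1}\lg^2n).$$

The series in Lemma 3 may be differentiated termwise. Let $\sigma=\sum_{k\ge1}\ln(1+2^{-k})$. Up to terms $O(t^3)$,
$$\ln\Gamma\Big(1-\frac{2t}{\ln2}\Big)=\frac{2\gamma t}{\ln2}+\frac{\pi^2t^2}{3\ln^22},\qquad\ln\frac{e^{3t}(e^t-1)}{t(2e^{2t}-1)}=-\frac t2+\frac{97t^2}{24},$$
$$\ln B_0(t)=-\frac t2-\Big(\frac78+\frac{2\sigma}{\ln2}\Big)t^2.$$
These three logarithms add up to $\ln c_0(t)$. Thus $\ln c_0(t)=\mu t+vt^2/2+O(t^3)$, where
$$\mu=\frac{2\gamma}{\ln2}-1,\qquad v=\frac{2\pi^2+19\ln^22-12\sigma\ln2}{3\ln^22}.$$
For $j\ne0$, we have $B_j(t)=1+(S_j(0)-\frac12)t+O(t^2)$, so
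$$c_j(t)=-\frac{2\Gamma(\chi_j)}{\ln2}\Big[t+\Big(S_j(0)-\frac{2\psi(\chi_j)}{\ln2}-1\Big)t^2\Big]+O(t^3).$$
Define, as in [3],
$$\eta_2(u)=\sum_{j\ne0}\frac{\Gamma(\chi_j)}{\ln2}e^{-2\pi iju},\qquad\xi_3(u)=\sum_{j\ne0}\frac{\Gamma(\chi_j)}{\ln2}\Big(S_j(0)-\frac{2\psi(\chi_j)}{\ln2}\Big)e^{-2\pi iju}.$$
Then $R_t=\mu-2\eta_2$ and $R_{tt}=v+\mu^2+4\eta_2-4\xi_3$, with $\eta_2$ and $\xi_3$ evaluated at $\lg n$. This proves the following two statements.

PROPOSITION 1. *In the unbiased Bernoulli model,*
$$\mathbf E[\Delta_n]=2\lg n+\frac{2\gamma}{\ln2}-1-2\eta_2(\lg n)+O\Big(\frac{\lg n}n\Big).$$

THEOREM 1. *In the unbiased Bernoulli model,*
$$\mathbf{Var}[\Delta_n]=v+\xi(\lg n)+O\Big(\frac{\lg^2n}n\Big),\qquad\xi=\frac{8\gamma}{\ln2}\,\eta_2-4\eta_2^2-4\xi_3.$$

The mean and the constant $v$ agree with [3], where the errors are $O(n^{-0.4999})$. The function $\xi$ printed in [3] has an extra term $16\eta_2$, of size below $3\times10^{-5}$, which the calculation above shows should be omitted.

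3.5. *The oscillatory distribution.* As $u$ passes through $0$ or $\frac12$, the floor in (1) jumps by one, while the two ceilings almost surely stay put. This produces the oscillation. Let $F_u$ be the distribution function of $W(u)$, and put
$$\overline F(x)=\max\big(F_0(x),F_{1/2}(x)\big),\qquad\underline F(x)=\min\big(F_0(x-1),F_{1/2}(x-1)\big).$$
Both are distribution functions of integer-valued random variables.

THEOREM 2. *Let $\Delta_n$ be the distance between two randomly chosen keys in a trie on $n$ keys under the unbiased Bernoulli model, and let $\Delta_n^*=\Delta_n-\lfloor2\lg n\rfloor$.*

(i) *For every real $t$ with $|t|<\frac12\ln2$,*
$$\mathbf E[e^{t\Delta_n^*}]=(G(t)+H_n(t))\,e^{t\{2\lg n\}}+O(\varepsilon_n(t)),$$
*with $\varepsilon_n(t)$ as in* (9). *Moreover,*
$$\begin{aligned}\liminf_{n\to\infty}\mathbf E[e^{t\Delta_n^*}]&=\min(1,e^t)\,\min\big(R(t,0),R(t,\tfrac12)\big),\\ \limsup_{n\to\infty}\mathbf E[e^{t\Delta_n^*}]&=\max(1,e^t)\,\max\big(R(t,0),R(t,\tfrac12)\big).\end{aligned}$$
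*These limits are positive and differ by a factor of at least $e^{|t|}$. Thus the moment generating function oscillates at every $t\ne0$ in this range.*

(ii) *For every real $x$,*
$$\liminf_{n\to\infty}\mathbf{Pr}(\Delta_n^*\le x)=\underline F(x)<\overline F(x)=\limsup_{n\to\infty}\mathbf{Pr}(\Delta_n^*\le x).$$
*In particular, $\Delta_n^*$ does not converge in distribution to any random variable.*

PROOF. The expansion in (i) is (9). For the rest, let $f$ be nondecreasing and satisfy (5) for some $\tau\in[0,\frac12)$. Put $h(u)=\mathbf E[f(W(u))]$. By Lemma 2 and periodicity,
$$\mathbf E[f(\Delta_n^*)]=h(\{\lg n\})+o(1).$$

The ceilings in (1) are nondecreasing in $u$, and almost surely constant near any given $u$. The floor is constant on each of $[0,\frac12)$ and $[\frac12,1)$. Also $|W(u)-W(0)|\le2$, so dominated convergence applies. Hence $h$ is nondecreasing and continuous on each of these two intervals, with
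$$h(\tfrac12-)=\mathbf E[f(W(\tfrac12)+1)],\qquad h(1-)=\mathbf E[f(W(0)+1)].$$

Since $\lg n$ tends to infinity in steps tending to zero, $\{\lg n\}$ visits every open subinterval of $[0,1)$ infinitely often. Therefore
$$\begin{aligned}\liminf_{n\to\infty}\mathbf E[f(\Delta_n^*)]&=\inf h=\min_{u\in\{0,1/2\}}\mathbf E[f(W(u))],\\ \limsup_{n\to\infty}\mathbf E[f(\Delta_n^*)]&=\sup h=\max_{u\in\{0,1/2\}}\mathbf E[f(W(u)+1)].\end{aligned}$$

Take $f(r)=e^{tr}$ if $t\ge0$, and $f(r)=-e^{tr}$ if $t<0$. With (8), this gives the limits in (i). Take $f$ to be the indicator of $r>x$ to get the limits in (ii). Finally, $W(0)$ takes every integer value with positive probability, so
$$\underline F(x)\le F_0(x-1)<F_0(x)\le\overline F(x).\qquad\square$$

REMARK. For $t<0$, the error in (i) has the right order. In (7) with $f(r)=e^{tr}$, the first term contributes $O(1/n)$ and the second is nowhere positive. When $x,y\in[1,2]$ and $k=\lceil\lg n\rceil+1$, we have $d=2-\lfloor2\lg n\rfloor$ and $z\le d-2$. This region alone contributes a negative amount of magnitude at least a constant times $n^{-1+2|t|/\ln2}$. So the error bound $O(n^{-1/2}\lg n)$ of [3] holds for $-\frac14\ln2\le t<\frac12\ln2$, and fails for $-\frac12\ln2<t<-\frac14\ln2$.

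**4. Discussion.** Formula (1) separates two periodic effects. Rounding the Gumbel variables $-\lg Y$ and $-\lg Y'$ causes the tiny fluctuations in the mean and variance. Rounding the centering $2\lg n$ causes the large ones in Theorem 2. The formula also explains why the variance is bounded. The variance of $W(u)$ is twice that of a rounded Gumbel variable, plus $4\,\mathbf{Var}[K]=8$.

If one wants only the absence of a limit law, a few lines suffice. Keep the pair $X_1,X_2$ and insert a key $X_{n+1}$. The depth $D_1$ changes only if the new key shares a strictly longer prefix with $X_1$ than each of $X_2,\dots,X_n$ does. By exchangeability, this has probability at most $1/n$. The same holds for $D_2$, so $\mathbf{Pr}(\Delta_{n+1}\ne\Delta_n)\le2/n$. For $n=2^m-1$ with $m\ge2$, the centering rises by exactly one from $n$ to $n+1$. A limit $Z$ of $\Delta_n^*$ would thus have the same law as $Z+1$, which is impossible.

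Fairness of the bits enters Lemma 1 through the fact that all prefixes of a given length are equally likely. With biased bits this fails, and the variance is unbounded [1, 2].

## APPENDIX

**Fourier coefficients of $R(t,u)$.** We prove Lemma 3. First let $-\frac12\ln2<t<0$. The variable $A=\lceil u-\lg Y\rceil$ satisfies $\mathbf{Pr}(A\le a)=\exp(-2^{u-a})$ for integer $a$. Since $e^{tA}=(1-e^t)\sum_{a\ge A}e^{ta}$,
$$M(t,u)=(1-e^t)\sum_{a\in\mathbb Z}e^{-t(u-a)}\exp(-2^{u-a}).$$
Square this, and group pairs of indices by their minimum $a$ and their difference $k\ge0$. With $\nu_0=1$ and $\nu_k=2$ for $k\ge1$,
$$M(t,u)^2=(1-e^t)^2\sum_{k\ge0}\nu_ke^{tk}\sum_{a\in\mathbb Z}e^{-2t(u-a)}\exp\big(-(1+2^{-k})2^{u-a}\big).$$
All terms are positive, so we may multiply by $e^{2\pi iju}$ and integrate termwise over $[0,1]$. The sum over $a$ becomes Euler's integral
$$\int_{-\infty}^\infty2^{s_jw}\exp(-\lambda2^w)\,dw=\frac{\lambda^{-s_j}\Gamma(s_j)}{\ln2},\qquad\lambda=1+2^{-k}.$$
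As $2^{-s_j}=e^{2t}$, the sum over $k$ is
$$\sum_{k\ge0}\nu_ke^{tk}(1+2^{-k})^{-s_j}=e^{2t}+2e^t\Big(\frac1{1-e^t}-S_j(t)\Big)=\frac{2e^t}{1-e^t}\,B_j(t).$$
Dividing by $2-e^{-2t}$, we obtain
$$\int_0^1R(t,u)e^{2\pi iju}\,du=c_j(t). \tag{10}$$

Now let $t$ range over the complex disc $|t|<\frac12\ln2$. Because $|A-u|\le|\lg Y|+1$, dominated convergence shows that $R$ is jointly continuous in $(t,u)$ and analytic in $t$.

In the disc we have $\Re s_j>-1$, so $|1-(1+\delta)^{-s_j}|\le|s_j|\delta$ for $\delta\ge0$. Hence $S_j$ is analytic and is $O(1+|j|)$. The only pole of any $\Gamma(s_j)$ in the disc occurs for $j=0$ at $t=0$, where the factor $1-e^t$ cancels it. Both sides of (10) are therefore analytic, and (10) holds throughout the disc.

By Stirling's formula, $c_j(t)$ decays exponentially in $|j|$, locally uniformly in $t$. The Fourier series thus converges absolutely and uniformly, and its sum is the continuous function $R(t,\cdot)$. □

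## REFERENCES

[1] Aguech, R., Lasmar, N. and Mahmoud, H. (2005). Distribution of inter-node distances in digital trees. *Discrete Math. Theor. Comput. Sci. Proc.* **AD** 1–10.

[2] Aguech, R., Lasmar, N. and Mahmoud, H. (2006). Limit distribution of distances in biased random tries. *J. Appl. Probab.* **43** 377–390.

[3] Christophi, C. A. and Mahmoud, H. M. (2005). The oscillatory distribution of distances in random tries. *Ann. Appl. Probab.* **15** 1536–1564.

[4] De la Briandais, R. (1959). File searching using variable length keys. In *Proceedings of the Western Joint Computer Conference* 295–298.

[5] Devroye, L. and Neininger, R. (2004). Distances and finger search in random binary search trees. *SIAM J. Comput.* **33** 647–658.

[6] Fredkin, E. (1960). Trie memory. *Comm. ACM* **3** 490–499.

[7] Fuchs, M. and Lee, C.-K. (2015). The Wiener index of random digital trees. *SIAM J. Discrete Math.* **29** 586–614.

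[8] Janson, S. (2006). Rounding of continuous random variables and oscillatory asymptotics. *Ann. Probab.* **34** 1807–1826.

[9] Janson, S. (2012). Renewal theory in the analysis of tries and strings. *Theoret. Comput. Sci.* **416** 33–54.

[10] Louchard, G. and Prodinger, H. (2006). Asymptotics of the moments of extreme-value related distribution functions. *Algorithmica* **46** 431–467.

[11] Mahmoud, H. M. (1992). *Evolution of Random Search Trees*. Wiley, New York.

[12] Pittel, B. (1986). Paths in a random digital tree: Limiting distributions. *Adv. in Appl. Probab.* **18** 139–155.
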